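\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\vskip.5cm}
\newenvironment{proofof}{\noindent}{\hfill$\square$\vskip.5cm}

\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\title{A renewal proof of analyticity for intersection exponents\\ on discrete cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Vermesi's theorem that the intersection
exponents $\xi(k,\lambda)$ of biased random walks on a discrete cylinder
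are real analytic in $\lambda>0$, for every $k\ge1$. When the $k$ walks
fill all sites of a level but one, the effect of their past on an avoiding
walk reduces to a single number, and this effect is monotone. We deduce an
exact scalar renewal equation for the exponent, to which the implicit
function theorem applies.

\medskip
\noindent{\bf Keywords:} Intersection exponent, biased random walk,
regeneration
\end{abstract}

\section{Introduction}

This paper concerns the probability that a biased random walk on a
discrete cylinder avoids $k$ other walks. Vermesi \cite{V} showed that the
$\lambda$-th moment of this probability decays exponentially, at a rate
that is analytic in $\lambda$. Our purpose is to give a short proof of her
theorem. The proof is self-contained and includes the existence of the
rate. It uses gambler's ruin, the subadditivity lemma and the implicit
function theorem for one holomorphic equation.

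\subsection{Brownian intersection exponents}

The question comes from Brownian motion. Lawler, Schramm and Werner
\cite{LSW} proved that the planar Brownian intersection exponents are
analytic by coupling weighted paths and deducing a spectral gap for a
transfer operator. Vermesi adapted their method to the cylinder, as a
model for three dimensions. Lawler and Vermesi \cite{LV} then obtained
exponential convergence to stationarity for non-intersecting
three-dimensional Brownian paths. Analyticity in three dimensions was
proved by Gao, Li, Li, Liu and Liu \cite{GLLLL}, who combine the strategy
of \cite{LSW} with a boundary Harnack principle.

For the cylinder, the only earlier proof we know is that of \cite{V}. It
couples $h$-processes, uses this to couple weighted half-infinite paths,
constructs an invariant measure, and finally perturbs an isolated
eigenvalue of an operator on a Banach space of functions of paths. None of
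these steps is needed below. Our argument relies on the discreteness of
the cylinder, and we make no claim about Brownian motion.

\subsection{Summary of results}

Let $d,L\ge2$, let $\T=(\Z/L\Z)^{d-1}$, and let $G=\Z\times\T$. (If $\T$
is a single point, no walk can avoid another.) We call $\{n\}\times\T$
\emph{level $n$}. Fix $p\in(1/2,1]$. A \emph{random walk} on $G$ steps one
level up with probability $p/d$, one level down with probability
$(1-p)/d$, and in each of the $2(d-1)$ directions of $\T$ with probability
$1/(2d)$.

Run $k$ independent walks until they reach level $n$, and let $Z_n$ be the
conditional probability that one more walk reaches level $n$ without
meeting their paths. Section \ref{sec:paths} gives the precise definition,
for a class of initial configurations containing those of \cite{V}.
Proposition \ref{prop:est} shows that the limit
\[
\xi(k,\lambda)=-\lim_{n\to\infty}\frac{\log\E[Z_n^\lambda]}{n}
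\]
exists, and that $\E[Z_n^\lambda]$ is comparable to $e^{-\xi(k,\lambda)n}$
uniformly in the initial configuration.

We use independent marks, one for each level, to turn this moment into the
probability of an event $A_n$, which we call survival up to level $n$. The
parameter $\lambda$ then appears only in the law of the marks. A
\emph{gate} forms when the $k$ walks fill all sites of a level but one and
leave it together. Roughly speaking, a level \emph{regenerates up to $n$}
if a gate forms just below it, the walks do not return to the gate, and
they would survive up to level $n$ if everything before the gate were
erased. Lemma \ref{lem:gate} shows that erasing the past can only make
survival harder, and that its effect decays exponentially with the
distance from the gate. The first fact gives an exact renewal structure.
The second gives the following estimate, proved in Section \ref{sec:tail}.

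\begin{theorem}\label{thm:tail}
Let $k\ge1$ and $0<\lambda_1<\lambda_2<\infty$. There exists $\epsilon>0$
such that for all $\lambda\in[\lambda_1,\lambda_2]$, all initial
configurations and all $n\ge1$,
\[
\Prob\{\mbox{none of the levels $1,\dots,n-1$ regenerates up to $n$}\mid A_n\}
\le e^{-\epsilon(n-1)}.
\]
\end{theorem}

In Section \ref{sec:anal} we deduce the main result of \cite{V}.

\begin{theorem}[Vermesi]\label{thm:main}
For every $k\ge1$, the function $\lambda\mapsto\xi(k,\lambda)$ is real
analytic on $(0,\infty)$.
\end{theorem}

Indeed, the renewal structure shows that $x=\xi(k,\lambda)$ solves an
equation $\sum_n f_n(\lambda)e^{nx}=1$, and Theorem \ref{thm:tail} makes
the left side holomorphic near the solution. The coupling and invariant
measure theorems that lead to Theorem \ref{thm:main} in \cite{V} are
neither used nor reproved.

Several ingredients are borrowed. Passing from a renewal equation with an
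exponential tail to analyticity is the Ornstein--Zernike method; see
\cite{CC,IV}. Regenerating a process with long memory by means of
auxiliary randomness is an idea found in Lalley \cite{La} and in Comets,
Fern\'andez and Ferrari \cite{CFF}. The search for a regeneration level by
successive attempts is standard, as in \cite{SZ}; see also \cite{FZ} for
regeneration events that depend on the future. Proposition \ref{prop:est}
is a conditional version of the up-to-constants estimate of \cite{V},
which is also obtained from sub- and supermultiplicativity. What we add is
the gate, its monotonicity, and their combination with the marks.

\subsection{A word on notation}

We fix $k\ge1$ and $0<\lambda_1<\lambda_2<\infty$, take
$\lambda\in[\lambda_1,\lambda_2]$, and write $\xi=\xi(\lambda)$ for
$\xi(k,\lambda)$. Positive constants $c,C$ may vary from one occurrence to
the next. They depend only on $d,L,p,k,\lambda_1,\lambda_2$, and in
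particular not on the initial configuration. We write $x\asymp y$ for
$cy\le x\le Cy$. The union of the levels $\le n$ is $G_n$, the origin of
$G$ is $o$, and $M=L^{d-1}$ is the number of sites on a level.

\section{Random walk intersection exponents}

\subsection{Paths on the cylinder}\label{sec:paths}

Put $\delta=(2p-1)/d$, and fix $\theta\in(0,1)$ with $\theta\ge(1-p)/p$.
The level of a random walk tends to $+\infty$ almost surely, and gambler's
ruin gives two facts that we use throughout.
\begin{itemize}
\item The probability that the walk ever descends $h$ levels below its
starting point is at most $\theta^h$.
\item With probability $\delta$, the walk is strictly above its starting
level at all positive times. Hence the expected number of visits to any
level is at most $1/\delta$.
\end{itemize}

An \emph{initial configuration} consists of a set $\Gamma_0\subset G_0$, of
$k$ points of $\Gamma_0$ on level $0$, not necessarily distinct, and of the
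law of a random path that avoids $\Gamma_0$ and ends on first reaching
level $0$. This path may be finite or half-infinite. We continue it as a
random walk, call the whole path $S$, and denote its law by $\Prob_1$.
Under a separate measure $\Prob$, let $S^1,\dots,S^k$ be independent random
walks started at the $k$ given points. Let $T_n$ and $T^i_n$ be the hitting
times of level $n$ by $S$ and $S^i$. For $n\ge1$ define
\[
\gamma_n=\bigcup_{i=1}^kS^i[T^i_{n-1},T^i_n],\qquad
\Gamma_n=\Gamma_0\cup\gamma_1\cup\dots\cup\gamma_n\subset G_n,
\]
and for $n\ge0$ let
\[
Z_n=\Prob_1\{S\mbox{ avoids $\Gamma_n$ up to time $T_n$}\},\qquad
Y_n=\Prob_1\{S\mbox{ avoids $\Gamma_n$ at all times}\}.
\]
Since $S$ stays above level $n$ after time $T_n$ with probability $\delta$,
\begin{equation}\label{eq:YZ}
\delta Z_n\le Y_n\le Z_n,\qquad Z_0=1.
\end{equation}

In \cite{V}, $\Gamma_0$ is the trace of $k$ half-infinite paths, and the
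past of $S$ is the $h$-process from $-\infty$ conditioned to avoid them.
This is an initial configuration in our sense, with the same $Z_n$. Our
bounds are uniform, so they also hold for the supremum over $\Gamma_0$
that is used there to define $\xi$.

\subsection{Marks and survival}

Under $\Prob$, let the \emph{marks} $U_1,U_2,\dots$ be independent of each
other and of the walks, with density $\lambda t^{\lambda-1}$ on $(0,1)$.
Let $\F_n$ be generated by $U_1,\dots,U_n$ and by the walks $S^i$ up to
the times $T^i_n$. With the convention $0/0=0$, define
\[
R_m=Y_m/Y_{m-1}\in[0,1],\qquad
A_n=\{U_m\le R_m\mbox{ for all }1\le m\le n\}\in\F_n .
\]
On $A_j$ we have $Y_j>0$. Since $\Prob\{U_m\le t\}=t^\lambda$, integrating
out the marks gives
\begin{equation}\label{eq:surv}
\Prob(A_n\mid\F_j)=\E[(Y_n/Y_j)^\lambda\mid\F_j]\quad\mbox{on }A_j,
\qquad 0\le j\le n.
\end{equation}
In particular $\Prob(A_n)\asymp\E[Z_n^\lambda]$, by \eqref{eq:YZ}.

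\subsection{Gates and regeneration}

Fix $a\in\T\setminus\{0\}$ and let
\[
\Gamma^*=\{(-1,x):x\ne0\}\cup\{(0,a)\}.
\]
In the \emph{standard configuration}, $\Gamma_0=\Gamma^*$, all $k$ walks
start at $(0,a)$, and $S$ starts at $o$ with no past. We write $\Prob^*$
for $\Prob$ in this case, and we set $\gamma_0=\Gamma^*$. In the two
definitions below $j\ge1$, except that $j=0$ is also allowed in the
standard configuration.

\begin{definition}
There is a \emph{gate at $j$} if $\gamma_j=w+\Gamma^*$ for some point $w$
on level $j$. We denote this event by $W_j$.
\end{definition}

On $W_j$ the point $w$ is unique, and all $k$ walks enter level $j$ at
$w+(0,a)$. We erase what came before the gate by setting
\[
\Gamma^j_m=\gamma_j\cup\dots\cup\gamma_m,\qquad
Y^j_m=\Prob_1^w\{S[0,\infty)\cap\Gamma^j_m=\emptyset\},\qquad
R^j_m=Y^j_m/Y^j_{m-1}.
\]
Here $\Prob_1^w$ is the law of a random walk from $w$, and the ratio is
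defined for $m>j$.

\begin{definition}
For $j\le n$, level $j$ \emph{regenerates up to $n$} if the following
event occurs:
\[
B_{j,n}=W_j\cap\{\gamma_m\cap G_{j-1}=\emptyset\mbox{ and }U_m\le R^j_m
\mbox{ for all }j<m\le n\}.
\]
\end{definition}

The events $B_{j,n}\in\F_n$ decrease in $n$. In the standard configuration
$R^0_m=R_m$, so that
\begin{equation}\label{eq:B0}
B_{0,n}=A_n\cap\{\gamma_1,\dots,\gamma_n\mbox{ do not meet }G_{-1}\}.
\end{equation}
Let $u_n=\Prob^*(B_{0,n})$. Given $\F_j$ and on $W_j$, the walks
$S^i(T^i_j+\cdot)-w$ and the marks $U_{j+1},U_{j+2},\dots$ have law
$\Prob^*$, by the strong Markov property. We call this the \emph{restart
property}. It gives
\begin{equation}\label{eq:restart}
\Prob(B_{j,n}\mid\F_j)=u_{n-j}1_{W_j}.
\end{equation}

The next lemma compares the true ratios with the restarted ones.

\begin{lemma}\label{lem:gate}
Let $1\le j<m$. Suppose that $W_j$ occurs, that
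$\gamma_{j+1},\dots,\gamma_m$ do not meet $G_{j-1}$, and that $Y_{m-1}>0$.
If $h\ge0$ and $\gamma_m$ lies in the levels $\ge j+h$, then
\[
0\le R_m-R^j_m\le\theta^h/\delta.
\]
\end{lemma}

\begin{proof}
Let $j\le l\le m$. The set $\Gamma_l$ agrees with $\Gamma_j$ below level
$j$, and with $\Gamma^j_l$ on the levels $\ge j$. A path avoiding
$\gamma_j$ can pass between levels $j-1$ and $j$ only along the edge below
$w$. Therefore
\[
Y_l=Z_j\,\Prob_1^w\{S[0,\infty)\cap\Gamma_l=\emptyset\}.
\]
We cut the walk from $w$ at its returns to $w$. Consider the following
probabilities for the first piece:
\begin{itemize}
\item $\alpha$, that it steps down and returns to $w$ through
$G_{j-1}\setminus\Gamma_j$;
\item $r_l$, that it stays in the levels $\ge j$, avoids $\Gamma^j_l$, and
returns to $w$;
\item $s_l$, that it stays in the levels $\ge j$, avoids $\Gamma^j_l$, and
never returns to $w$.
\end{itemize}
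Because the level tends to $+\infty$, these are almost surely the only
ways for a piece to avoid $\Gamma_l$. Define $\alpha'$ like $\alpha$, with
the smaller set $\gamma_j$ in place of $\Gamma_j$, so that
$\alpha'\ge\alpha$. Summing over the number of returns,
\[
Y_l=\frac{Z_j\,s_l}{1-\alpha-r_l},\qquad Y^j_l=\frac{s_l}{1-\alpha'-r_l}.
\]
Both denominators are at least the probability of never returning to $w$,
hence at least $\delta$. Since $Y_{m-1}>0$, both $Z_j$ and $s_{m-1}$ are
positive, and
\[
R_m-R^j_m=\frac{s_m}{s_{m-1}}\,(r_{m-1}-r_m)
\left(\frac1{1-\alpha'-r_m}-\frac1{1-\alpha-r_m}\right).
\]
The first factor lies in $[0,1]$ and the third in $[0,1/\delta]$. The
second lies in $[0,\theta^h]$, because a piece counted in $r_{m-1}$ but not
in $r_m$ hits $\gamma_m$ and then descends at least $h$ levels to $w$.
\end{proof}

On $A_{m-1}\cap B_{j,m}$, the lemma with $h=0$ gives $U_m\le R^j_m\le R_m$,
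so $A_m$ occurs. By induction on $m$,
\begin{equation}\label{eq:glue}
A_j\cap B_{j,n}=A_n\cap B_{j,n},\qquad 1\le j\le n.
\end{equation}

\subsection{Exponent estimate}

\begin{proposition}\label{prop:est}
There is a continuous function $\xi:[\lambda_1,\lambda_2]\to[0,\infty)$
such that $u_n\asymp e^{-\xi n}$ and, for every initial configuration and
all $0\le j\le n$,
\[
\Prob(A_n\mid\F_j)\asymp e^{-\xi(n-j)}\quad\mbox{on }A_j.
\]
In particular, $\E[Z_n^\lambda]\asymp e^{-\xi n}$.
\end{proposition}

\subsubsection{Preparation lemmas}

The lower bound comes from building a gate at bounded cost.

\begin{lemma}\label{lem:build}
For all $j\ge0$, $\Prob(A_{j+1}\cap W_{j+1}\mid\F_j)\ge c$ on $A_j$.
\end{lemma}

\begin{proof}
Given $\F_j$, choose $y\in\T$ such that
\[
\Prob_1\{S\mbox{ avoids $\Gamma_j$ up to time $T_j$, and }S(T_j)=(j,y)\}
\ge Z_j/M>0.
\]
Then $(j,y)\notin\Gamma_j$, so none of the $k$ walks enters level $j$ at
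this point. The graph $\T\setminus\{y\}$ is connected, since this is true
when $y$ is a leaf of a spanning tree, and $\T$ is vertex-transitive. Thus,
with probability at least $c$, each of the $k$ walks moves within
$\{j\}\times(\T\setminus\{y\})$, visits all of this set, and then steps up
from $(j,y+a)$. In that case $\gamma_{j+1}=(j+1,y)+\Gamma^*$, so $W_{j+1}$
occurs. Moreover, $S$ can step up from $(j,y)$ and stay above level $j+1$
afterwards, whence
\[
Y_{j+1}\ge\frac{Z_j}{M}\cdot\frac pd\cdot\delta\ge\frac{p\delta}{dM}\,Y_j .
\]
The independent mark $U_{j+1}$ is at most $p\delta/(dM)$ with probability
at least $c$.
\end{proof}

The upper bound comes from discarding each path up to a last exit time.

\begin{lemma}\label{lem:upper}
For all $j,n\ge0$, $\Prob(A_{j+n}\mid\F_j)\le Cu_n$ on $A_j$.
\end{lemma}

\begin{proof}
As $u_0=1$, we may assume $n\ge1$. A \emph{crossing} is a finite path from
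level $0$ to level $n$ that lies strictly between these levels at all
intermediate times. For a $k$-tuple $\beta$ of crossings, let
$\mathcal M(\beta)$ be the product of the probabilities of all their steps.
For $z$ on level $0$, let
\[
g(z,\beta)=\Prob_1^z\{S[0,\infty)\cap\beta=\emptyset,\
S[1,\infty)\cap G_0=\emptyset\},\qquad
b_n=\sum_\beta\mathcal M(\beta)\,g(z,\beta)^\lambda .
\]
By translation invariance, $b_n$ does not depend on $z$.

Take the part of $S^i[T^i_j,T^i_{j+n}]$ that starts at its last visit to
level $j$, and shift it down by $j$ levels. The result is a crossing. The
expected number of visits to level $j$ is at most $1/\delta$. Summing over
the times of the last visits, we see that, given $\F_j$, the $k$ crossings
equal $\beta$ with probability at most $\delta^{-k}\mathcal M(\beta)$. When
they do, summing in the same way over the last visit of $S$ to level $j$
gives
\[
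Y_{j+n}\le Z_j\,\delta^{-1}\max_zg(z,\beta)
\le Y_j\,\delta^{-2}\max_zg(z,\beta).
\]
We insert this in \eqref{eq:surv} and bound $\max_z g(z,\beta)^\lambda$ by
the sum over $z$, obtaining
$\Prob(A_{j+n}\mid\F_j)\le\delta^{-k-2\lambda}Mb_n$.

It remains to show that $u_n\ge cb_n$. Suppose $g(o,\beta)>0$, so that no
crossing in $\beta$ starts at $o$. In the standard configuration, let each
walk go from $(0,a)$ to the start of its crossing along a fixed
self-avoiding path in $\{0\}\times(\T\setminus\{0\})$, and then follow the
crossing. This event has probability at least $c\mathcal M(\beta)$, and
different $\beta$ give disjoint events. On it, $\gamma_1,\dots,\gamma_n$ do
not meet $G_{-1}$, and $Y_n/Y_0\ge Y_n\ge g(o,\beta)$. Integrating out the
marks in \eqref{eq:B0} and summing over $\beta$ gives $u_n\ge cb_n$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:est}}

\begin{proofof}
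Let $j<n$. By \eqref{eq:glue}, \eqref{eq:restart} and Lemma
\ref{lem:build}, on $A_j$ we have
\begin{equation}\label{eq:lower}
\Prob(A_n\cap B_{j+1,n}\mid\F_j)
=\Prob(A_{j+1}\cap W_{j+1}\mid\F_j)\,u_{n-j-1}\ge c\,u_{n-j}.
\end{equation}
With Lemma \ref{lem:upper}, this gives $\Prob(A_n\mid\F_j)\asymp u_{n-j}$ on
$A_j$, which is trivially true for $j=n$ as well. Consequently
\[
u_{m+n}\asymp\Prob(A_{m+n})\asymp\Prob(A_m)\,u_n\asymp u_mu_n .
\]
Also $u_n>0$, since $\Prob(A_n)\ge c^n$ by Lemma \ref{lem:build}. Thus
$\log(Cu_n)$ is subadditive and $\log(cu_n)$ is superadditive. It follows
that $n^{-1}\log u_n$ has a finite limit $-\xi\le0$, and that
$cu_n\le e^{-\xi n}\le Cu_n$. This proves the stated bounds. They show that
$\xi$ is the uniform limit on $[\lambda_1,\lambda_2]$ of the continuous
functions $-n^{-1}\log\E[Z_n^\lambda]$, so $\xi$ is continuous.
\end{proofof}

\section{Exponential tail for regeneration levels}\label{sec:tail}

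Conditionally on survival, each level regenerates with probability bounded
below, by \eqref{eq:lower}. We now show that a level which fails to
regenerate is likely to fail quickly. Theorem \ref{thm:tail} follows by
trying again after each failure.

\subsection{Preliminary estimate}

\begin{lemma}\label{lem:fail}
For $1\le j<m$, on $B_{j,m-1}$ we have
\[
\Prob(A_m\setminus B_{j,m}\mid\F_{m-1})\le Ce^{-c(m-j)}.
\]
\end{lemma}

\begin{proof}
Let $h=\lfloor(m-j)/2\rfloor$. If $\gamma_m$ goes below level $j+h$, then
one of the $k$ walks descends at least $h$ levels from level $m-1$. This
has conditional probability at most $k\theta^h$. Otherwise, the event
$A_m\setminus B_{j,m}$ requires $Y_{m-1}>0$ and $R^j_m<U_m\le R_m$. By Lemma
\ref{lem:gate}, this places $U_m$ in an interval of length at most
$\theta^h/\delta$, and the interval is determined by the walks. The
distribution function $t^\lambda$ of $U_m$ is H\"older continuous on
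$[0,1]$ with exponent $\min(\lambda,1)$ and constant $\max(\lambda,1)$. The
total probability is therefore at most
$k\theta^h+C\theta^{h\min(\lambda_1,1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}

\begin{proofof}
Fix $n$ and let $\Q=\Prob(\,\cdot\mid A_n)$. For $0\le j<n$, let $D_j$ be
the first $m\in\{j+1,\dots,n\}$ for which $B_{j+1,m}$ fails, with
$D_j=\infty$ if there is none. Then $\{D_j=m\}\in\F_m$. We claim that there
are constants $c_1,c_2,c_3>0$ such that, $\Q$-almost surely,
\begin{equation}\label{eq:D}
\Q\{D_j=\infty\mid\F_j\}\ge c_1,\qquad
\Q\{D_j=m\mid\F_j\}\le c_2e^{-c_3(m-j)}\quad(j<m\le n).
\end{equation}
The first bound is \eqref{eq:lower} divided by the bound of Lemma
\ref{lem:upper}. The second is trivial for $m=j+1$. For $m\ge j+2$, we have
$\{D_j=m\}=B_{j+1,m-1}\setminus B_{j+1,m}$. Since $\xi$ is bounded on
$[\lambda_1,\lambda_2]$, Proposition \ref{prop:est} gives
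\[
\Q\{D_j=m\mid\F_{m-1}\}
=\frac{\E[1_{\{D_j=m\}}\Prob(A_n\mid\F_m)\mid\F_{m-1}]}{\Prob(A_n\mid\F_{m-1})}
\le C\,\Prob(\{D_j=m\}\cap A_m\mid\F_{m-1}),
\]
and Lemma \ref{lem:fail} proves the claim.

Choose $\epsilon\in(0,c_3)$ so small that
$c_2\sum_{r\ge1}(e^{\epsilon r}-1)e^{-c_3r}\le c_1$. Writing
$e^{\epsilon r}=1+(e^{\epsilon r}-1)$, we obtain from \eqref{eq:D}
\begin{equation}\label{eq:mgf}
\sum_{m=j+1}^ne^{\epsilon(m-j)}\,\Q\{D_j=m\mid\F_j\}\le(1-c_1)+c_1=1.
\end{equation}

Let $N_j$ be the event that no $B_{i,n}$ with $j<i<n$ occurs. We prove by
downward induction on $j\le n$ that
\[
\Q(N_j\mid\F_j)\le e^{-\epsilon(n-1-j)}.
\]
For $j\ge n-1$ the right side is at least $1$. For $j\le n-2$, the event
$N_j$ implies that $D_j\le n$ and that $N_{D_j}$ occurs. By the induction
hypothesis and \eqref{eq:mgf},
\[
\Q(N_j\mid\F_j)\le\sum_{m=j+1}^n\Q\{D_j=m\mid\F_j\}\,e^{-\epsilon(n-1-m)}
\le e^{-\epsilon(n-1-j)}.
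\]
The case $j=0$ is the theorem.
\end{proofof}

\section{Analyticity of intersection exponents}\label{sec:anal}

In this section we work in the standard configuration.

\subsection{The renewal equation}

For $0\le j<n$, let
\[
I_{j,n}=(B_{j,n}\cap W_n)\setminus\bigcup_{j<i<n}B_{i,n},\qquad
f_n(\lambda)=\Prob^*(I_{0,n}).
\]
Since $B_{0,n}\subset A_n$, Theorem \ref{thm:tail} and Proposition
\ref{prop:est} give
\begin{equation}\label{eq:gap}
f_n(\lambda)\le Ce^{-(\xi(\lambda)+\epsilon)n}.
\end{equation}

\begin{proposition}\label{prop:renewal}
For all $\lambda\in[\lambda_1,\lambda_2]$,
$\displaystyle\sum_{n\ge1}f_n(\lambda)e^{n\xi(\lambda)}=1$.
\end{proposition}

\begin{proof}
Let $v_n=\Prob^*(B_{0,n}\cap W_n)$, so that $v_0=1$. For $n\ge1$, split the
event $B_{0,n}\cap W_n$ according to the largest $j<n$ for which $B_{j,n}$
occurs. The parts are
\[
B_{0,n}\cap I_{j,n}=B_{0,j}\cap I_{j,n},\qquad 0\le j<n,
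\]
where the equality is trivial for $j=0$ and follows from \eqref{eq:B0} and
\eqref{eq:glue} for $j\ge1$. On $W_j$, the event $I_{j,n}$ is the event
$I_{0,n-j}$ for the restarted walks and marks. Hence
$\Prob^*(I_{j,n}\mid\F_j)=f_{n-j}1_{W_j}$ by the restart property, and
\[
v_n=\sum_{j=0}^{n-1}v_jf_{n-j},\qquad n\ge1.
\]

On $W_n$, the set $\gamma_n$ lies in levels $n-1$ and $n$, so
$B_{0,n}\cap W_n=B_{0,n-1}\cap A_n\cap W_n$. By Lemma \ref{lem:build},
$cu_{n-1}\le v_n\le u_n$, and therefore $v_n\asymp e^{-\xi n}$. Thus
$V(x)=\sum_{n\ge0}v_ne^{nx}$ is finite for real $x<\xi$, and tends to
infinity as $x\uparrow\xi$. For such $x$ the recursion reads
$\sum_{n\ge1}f_ne^{nx}=1-1/V(x)$. Let $x\uparrow\xi$ and use monotone
convergence.
\end{proof}

\subsection{Analyticity of exponent}

\begin{proofof}{\bf Proof of Theorem \ref{thm:main}:}
Let $\lambda_0>0$ and take $0<\lambda_1<\lambda_0<\lambda_2$. The definition
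of $I_{0,n}$ in terms of walks and marks does not involve $\lambda$, and
neither does the law of the walks. Let $\varphi_n(t)\in[0,1]$ be the
probability of $I_{0,n}$ when the marks $(U_1,\dots,U_n)$ are set equal to
$t$. Then
\[
f_n(\zeta)=\int_{(0,1)^n}\varphi_n(t)\prod_{m=1}^n\zeta\,t_m^{\zeta-1}\,dt
\]
extends $f_n$ to a holomorphic function on $\{\Re\zeta>0\}$, and
$|f_n(\zeta)|\le(|\zeta|/\Re\zeta)^nf_n(\Re\zeta)$. By \eqref{eq:gap} and
the continuity of $\xi$, for all $(\zeta,x)$ in a small neighborhood of
$(\lambda_0,\xi(\lambda_0))$ in $\mathbb{C}^2$,
\[
|f_n(\zeta)e^{nx}|
\le C\left(\frac{|\zeta|}{\Re\zeta}\,e^{\Re x-\xi(\Re\zeta)-\epsilon}\right)^n
\le Ce^{-\epsilon n/2}.
\]
Hence $F(\zeta,x)=\sum_{n\ge1}f_n(\zeta)e^{nx}$ is holomorphic in that
neighborhood. By Proposition \ref{prop:renewal},
$F(\lambda,\xi(\lambda))=1$ for real $\lambda$ near $\lambda_0$, and
\[
\partial_xF(\lambda_0,\xi(\lambda_0))
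=\sum_{n\ge1}nf_n(\lambda_0)e^{n\xi(\lambda_0)}\ge1.
\]
By the implicit function theorem, the solutions of $F=1$ near
$(\lambda_0,\xi(\lambda_0))$ form the graph of a holomorphic function of
$\zeta$. Since $\xi$ is continuous, it coincides with this function for
real $\lambda$ near $\lambda_0$. As $\lambda_0>0$ and $k\ge1$ were
arbitrary, the theorem is proved.
\end{proofof}

\end{document}
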